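\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\newcommand{\uC}{\underline{\mathbb{C}}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Torus actions on homotopy Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homotopy Bott manifold is a closed smooth manifold homotopy equivalent to the total space of a Bott tower. We prove that the analogue of Petrie's conjecture fails for every Bott manifold of complex dimension $n\ge 3$, even for actions with isolated fixed points. Namely, its homotopy type contains infinitely many manifolds, distinguished by their first Pontrjagin classes, on which a torus of rank $n-2$ acts smoothly and effectively with isolated fixed points. Moreover, the rank can be raised to $n-1$ if the Bott manifold has the rational cohomology ring of $(\C P^1)^n$.
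\end{abstract}

\maketitle

\section{Introduction}

A basic question on transformation groups is how far the existence of a symmetry restricts a manifold within its homotopy type. If no symmetry is required, then surgery theory allows the Pontrjagin classes to vary widely. For instance, the first Pontrjagin class takes infinitely many values on closed smooth manifolds homotopy equivalent to $\C P^n$ as soon as $n\ge 3$.

T. Petrie \cite{petr72} conjectured that such a manifold has the standard Pontrjagin class whenever a circle acts on it smoothly and nontrivially. This is known for $n=3$ (\cite{dejt76}) and $n=4$ (\cite{jame85}). In higher dimensions, Petrie \cite{petr73} obtained the same conclusion from an effective action of the torus $T^n$ of rank $n$, and Dessai and Wilking \cite{de-wi04} lowered the required rank to about $n/4$.

It is natural to look for the same phenomenon in other toric manifolds (cf. \cite{ma-su08}), and the best understood family is the following. A \emph{Bott tower} is a sequence
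\begin{equation} \label{eq:tower}
B_n\longrightarrow B_{n-1}\longrightarrow\cdots\longrightarrow B_1\longrightarrow B_0,
\end{equation}
in which $B_0$ is a point and $B_j=P(\uC\oplus L_j)$ for some complex line bundle $L_j$ over $B_{j-1}$. Its top space $B_n$ is a \emph{Bott manifold}. We call a closed smooth manifold homotopy equivalent to $B_n$ a \emph{homotopy $B_n$}.

Bott manifolds are very rigid among themselves. Choi, Masuda and Murai \cite{ch-ma-mu15} showed that their Pontrjagin classes are invariants of their cohomology rings, and Choi, Hwang and Jang \cite{ch-hw-ja25} showed that every isomorphism between these rings comes from a diffeomorphism. The latter property does not hold for general toric manifolds (\cite{fu26}). However, these results compare two toric manifolds, whereas Petrie's conjecture concerns an arbitrary manifold with a much smaller symmetry.

Some care is needed to state the analogous question, because a circle acts on the product of any manifold with $\C P^1$. Such examples are excluded by asking the fixed points to be isolated.

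\medskip
\noindent
{\bf Petrie's problem for Bott manifolds.} Suppose that a torus acts smoothly on a homotopy $B_n$ with isolated fixed points. Does this manifold have the same Pontrjagin classes as $B_n$? If not, does it have them when the torus acts effectively and its rank is close to $n$?

\medskip

We have not found the problem stated in print in this form. Our first main result answers it negatively for every Bott manifold of complex dimension at least three. In lower dimensions there is nothing to ask, by the signature theorem.

\begin{theo} \label{theo:1}
Let $B_n$ be any Bott manifold with $n\ge 3$. Then there are infinitely many homotopy $B_n$'s which admit an effective smooth action of $T^{n-2}$ with isolated fixed points, and no two of which are related by a cohomology ring isomorphism preserving the first Pontrjagin classes. In particular, no two of them are homeomorphic.
\end{theo}

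A generic circle subgroup has the same fixed points as the torus. So these manifolds carry circle actions with isolated fixed points, and the existence of such an action does not even bound the Pontrjagin classes.

A Bott manifold is called \emph{$\Q$-trivial} if its rational cohomology ring is isomorphic to that of $(\C P^1)^n$. This happens exactly when $c_1(L_j)^2=0$ for all $j$ (\cite{ch-ma12}). Our second main result needs this condition only for $j=3$.

\begin{theo} \label{theo:2}
If $c_1(L_3)^2=0$, then Theorem~\ref{theo:1} holds with $T^{n-1}$ in place of $T^{n-2}$. In particular, this is the case for $(\C P^1)^n$ and for all $\Q$-trivial Bott manifolds with $n\ge 3$.
\end{theo}

A torus acting effectively on a connected $2n$-manifold with a fixed point has rank at most $n$, and a quasitoric manifold with the cohomology ring of $(\C P^1)^n$ is homeomorphic to $(\C P^1)^n$ (\cite{ma-pa08}). Theorem~\ref{theo:2} says that this rigidity is lost when the rank drops by one, in contrast to the theorem of Dessai and Wilking.

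Both constructions replace a pair of weights $1,pq$ by a pair $p,q$, where $p$ and $q$ are coprime. This keeps the product of the weights but changes the sum of their squares. The idea goes back to Petrie's exotic actions on $\C P^3$ (\cite{petr72b}), where it has no effect on the Pontrjagin class. The circle actions on $4$-manifolds used for Theorem~\ref{theo:2} are among those classified by Fintushel \cite{fint77}.

The paper proceeds as follows. Section~\ref{sect:2} reduces both theorems to the case $n=3$. Section~\ref{sect:3} fixes our notation for circle actions and finds a free invariant $3$-sphere in a linear $6$-sphere. In Section~\ref{sect:4} we use it to modify a circle action near an invariant $2$-sphere. Theorems~\ref{theo:1} and \ref{theo:2} are proved in Sections~\ref{sect:5} and \ref{sect:6}, and Section~\ref{sect:7} contains further examples and the questions left open. Manifolds and actions are smooth, and cohomology has integer coefficients unless otherwise stated.

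\section{Reduction to dimension six} \label{sect:2}

Let $E$ be a complex vector bundle of rank two over a closed manifold $Y$ with torsion free cohomology, and let $x$ be the first Chern class of the tautological line bundle over $P(E)$. Then $H^*(P(E))$ is a free $H^*(Y)$-module with basis $1,x$. If we put
\[
y=x-\tfrac12 c_1(E)\in H^2(P(E);\Q),\qquad \Delta(E)=c_1(E)^2-4c_2(E),
\]
then the formulas of Borel and Hirzebruch \cite{bo-hi58} read
\begin{equation} \label{eq:BH}
4y^2=\Delta(E),\qquad p_1(P(E))=p_1(Y)+\Delta(E).
\end{equation}
For the tower \eqref{eq:tower} we write $\alpha_j=c_1(L_j)$ and denote by $x_j,y_j$ the classes above for $E=\uC\oplus L_j$. Thus $x_j^2=\alpha_jx_j$, $p_1(B_n)=\sum_j\alpha_j^2$, and $y_1,\dots,y_n$ form a basis of $H^2(B_n;\Q)$.

We will use two known theorems.

\begin{theo}[Section 4 in \cite{ch-ma-mu15}] \label{theo:CMM}
Every graded ring automorphism of $H^*(B_n)$ permutes $y_1,\dots,y_n$ up to factors in $\{\pm\frac12,\pm1,\pm2\}$. In particular, the group $\Aut(H^*(B_n))$ of graded ring automorphisms is finite.
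\end{theo}

\begin{theo}[Wall, Jupp and Zhubr; see Section 1 in \cite{ok-va95}] \label{theo:WJZ}
Let $X$ and $M$ be closed simply connected $6$-manifolds whose cohomology is torsion free and vanishes in odd degrees. Suppose that a graded ring isomorphism $\psi\colon H^*(X)\to H^*(M)$ preserves the second Stiefel--Whitney classes and that $\psi(p_1(X))-p_1(M)$ is divisible by $48$. Then $X$ and $M$ are homotopy equivalent.
\end{theo}

The condition on Stiefel--Whitney classes is automatic when $H^*(X)$ is generated in degree two. Indeed, the mod $2$ reduction of $\psi$ then commutes with the Steenrod squares, so it preserves the Wu classes.

If a torus $T$ acts on a closed simply connected manifold $M$, then $H^2_T(M)\to H^2(M)$ is surjective by the Serre spectral sequence. Therefore the action lifts to every complex line bundle over $M$ (\cite{ha-yo76}).

\begin{prop} \label{prop:reduction}
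Let \eqref{eq:tower} be a Bott tower with $n\ge3$. Suppose that there are closed simply connected $6$-manifolds $M^1,M^2,\dots$ and graded ring isomorphisms $\psi_i\colon H^*(B_3)\to H^*(M^i)$ such that
\begin{enumerate}
\item $T^r$ acts effectively on each $M^i$ with isolated fixed points, and
\item the classes $\psi_i^{-1}(p_1(M^i))-p_1(B_3)$ are divisible by $48$ and take infinitely many values.
\end{enumerate}
Then the conclusion of Theorem~\ref{theo:1} holds for $B_n$ with the torus $T^{r+n-3}$.
\end{prop}

\begin{proof}
Theorem~\ref{theo:WJZ} gives smooth homotopy equivalences $f_i\colon M^i\to B_3$. Since $f_i^*$ and $\psi_i$ differ by an element of the finite group $\Aut(H^*(B_3))$, the classes $\theta_i=(f_i^*)^{-1}(p_1(M^i))$ take infinitely many values.

We pull back the part of \eqref{eq:tower} lying over $B_3$ by $f_i$ and obtain a tower
\[
M^i_n\longrightarrow\cdots\longrightarrow M^i_4\longrightarrow M^i_3=M^i.
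\]
The induced maps $M^i_j\to B_j$ are homotopy equivalences. By \eqref{eq:BH}, the class $p_1(M^i_n)$ corresponds to
\[
\theta_i+\alpha_4^2+\dots+\alpha_n^2\in H^4(B_n).
\]
These classes take infinitely many values because $H^*(B_3)\to H^*(B_n)$ is injective. By Theorem~\ref{theo:CMM} we may pass to a subsequence for which they lie in distinct orbits of $\Aut(H^*(B_n))$. Then no cohomology ring isomorphism between two of the $M^i_n$ preserves $p_1$. Since their cohomology is torsion free, no two of them are homeomorphic by Novikov's theorem \cite{novi65}.

It remains to construct the action. The manifold $M^i_j$ is of the form $P(\uC\oplus L)$ for a line bundle $L$ over $M^i_{j-1}$. Suppose that a torus $T$ acts effectively on $M^i_{j-1}$ with isolated fixed points. We lift the action to $L$ and let an additional circle act on $L$ by scalar multiplication. The resulting action of $T\times S^1$ on $M^i_j$ is effective, and its fixed set consists of two points over each fixed point of $T$. The proposition follows by induction on $j$.
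\end{proof}

\section{Circle actions and their weights} \label{sect:3}

We denote by $\C_a$ the complex line on which $g\in S^1$ acts as $g^a$, and by $\R$ the trivial real representation. The unit disk and the unit sphere of a representation $V$ are $D(V)$ and $S(V)$. Let $t\in H^2(BS^1)$ be the equivariant Euler class of $\C_1$.

Let $S^1$ act on a closed oriented $2m$-manifold $M$ with isolated fixed points. The tangent space at a fixed point $P$ is isomorphic, as an oriented representation, to $\C_{a_1}\oplus\dots\oplus\C_{a_m}$ with nonzero integers $a_i$, the \emph{weights} at $P$. The product $e(P)=a_1\cdots a_m$ is well defined. For $z\in H^{2k}_{S^1}(M)$ we write the restriction of $z$ to $P$ as $z(P)t^k$ with $z(P)\in\Z$. The localization formula (\cite{at-bo84}) says
\begin{equation} \label{eq:loc}
\sum_P\frac{z(P)}{e(P)}=
\begin{cases}
0&\text{if $k<m$},\\
\int_M z&\text{if $k=m$},
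\end{cases}
\end{equation}
where $\int_Mz$ is the value on $[M]$ of the ordinary class underlying $z$. The equivariant first Pontrjagin class satisfies
\begin{equation} \label{eq:p1}
p_1^{S^1}(M)(P)=a_1^2+\dots+a_m^2.
\end{equation}

In what follows, $S^3$ means $S(\C_1\oplus\C_1)$ with its free circle action.

\begin{lemm} \label{lemm:sphere}
Let $p,q$ be coprime positive integers and let $w\equiv pq\pmod 2$. Then there is an equivariant embedding
\[
S^3\times D(\C_w\oplus\R)\hookrightarrow \Sigma=S(\C_1\oplus\C_p\oplus\C_q\oplus\R).
\]
\end{lemm}

\begin{proof}
Let $\Sigma_0\subset\Sigma$ be the open subset on which the action is free. Sending $(z_1,z_2)\in S^3$ to the unit vector in the direction of $(z_1,z_2^p,z_2^q,0)$, we obtain an equivariant map $S^3\to\Sigma$. Its image lies in $\Sigma_0$ because $p$ and $q$ are coprime. So it induces a map $S^2\to\Sigma_0/S^1$, under which the principal bundle $\Sigma_0\to\Sigma_0/S^1$ pulls back to the Hopf bundle. As $\Sigma_0/S^1$ is a $5$-manifold, this map is homotopic to an embedding. The pullback bundle is unchanged by the homotopy, so the embedding is covered by an equivariant embedding $S^3\hookrightarrow\Sigma_0$.

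Let $\nu$ be its normal bundle. Adding a trivial real line to the tangent bundle of a unit sphere gives the ambient representation, so
\[
\nu\oplus\big(S^3\times(\C_1\oplus\C_1)\big)\cong S^3\times(\C_1\oplus\C_p\oplus\C_q\oplus\R)
\]
equivariantly. Hence the rank three bundle $\nu/S^1$ over $S^2$ has second Stiefel--Whitney class $p+q+1\pmod 2$. Since $(p+1)(q+1)$ is even,
\[
p+q+1\equiv pq\equiv w\pmod 2.
\]
Real vector bundles of rank three over $S^2$ are classified by $w_2$. Therefore $\nu$ is equivariantly isomorphic to $S^3\times(\C_w\oplus\R)$, and an invariant tubular neighborhood gives the required embedding.
\end{proof}

\section{Surgery along an invariant sphere} \label{sect:4}

Throughout this section, $M$ is a closed simply connected oriented $6$-manifold whose cohomology is torsion free and vanishes in odd degrees, and $S^1$ acts on $M$ with isolated fixed points. We assume that $M$ contains an invariant submanifold
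\[
U=D(\C_1\oplus\C_1)\times S(\C_w\oplus\R)
\]
for some $w>0$. We orient the sphere $C=\{0\}\times S(\C_w\oplus\R)$ so that the product orientation of $U$ agrees with that of $M$.

\begin{prop} \label{prop:surgery}
Let $p,q$ be coprime positive integers such that $N=pq$ is congruent to $w$ modulo $2$. Then there is a closed simply connected oriented $6$-manifold $M'$ with the following properties.
\begin{enumerate}
\item $S^1$ acts effectively on $M'$ with isolated fixed points.
\item The cohomology of $M'$ is torsion free and vanishes in odd degrees.
\item There is an isomorphism $H^2(M)\to H^2(M')$, written $z\mapsto z'$, such that with $d=\int_Cz$ we have
\begin{align}
\int_{M'}z'^3&=\int_Mz^3+\frac{N^2-w^2}{4}\,d^3,\label{eq:cubic}\\
\int_{M'}p_1(M')z'&=\int_Mp_1(M)z+(p^2+q^2-1-w^2)\,d.\label{eq:pont}
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_0$ be the closure of $M\setminus U$, and let $U'$ be the closure of the complement of $S^3\times D(\C_w\oplus\R)$ in the sphere $\Sigma$ of Lemma~\ref{lemm:sphere}. Both have boundary $S^3\times S(\C_w\oplus\R)$ as $S^1$-manifolds. We set
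\[
M'=M_0\cup U'
\]
and give it the orientation extending that of $M_0$. Its fixed points are those in $M_0$ together with the two poles of $\Sigma$. The action is effective because it is free on $\partial M_0$. This proves (1).

The manifolds $M_0$ and $U'$ are simply connected, being exteriors of submanifolds of codimension four and three in simply connected manifolds. So $M'$ is simply connected. By Alexander duality $U'$ has the homology of $S^2$, as does $U$. By excision and Lefschetz duality, the homology and cohomology groups of $(M,M_0)$ and $(M',M_0)$ therefore vanish in degrees at most $3$. Consequently $H_2(M')\cong H_2(M_0)\cong H_2(M)$ is free, and the cohomology of $M'$ is torsion free by Poincar\'e duality. Since $\chi(M')=\chi(M)$, we get $H^3(M')=0$. This proves (2).

The equivariant cohomology groups of the two pairs also vanish in degrees at most $3$, by the Serre spectral sequence. Thus restriction gives compatible isomorphisms
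\[
H^2(M)\cong H^2(M_0)\cong H^2(M'),\qquad H^2_{S^1}(M)\cong H^2_{S^1}(M_0)\cong H^2_{S^1}(M').
\]
The first one is our map $z\mapsto z'$. We choose equivariant lifts of $z$ and $z'$ which agree on $M_0$, and denote them by the same letters. Then the fixed points in $M_0$ contribute equally to \eqref{eq:loc} for $M$ and for $M'$, and only the remaining ones have to be compared.

The fixed points in $U$ are the poles $P_\pm$ of $C$, labeled so that $e(P_\pm)=\pm w$. Applying \eqref{eq:loc} to $C$, we can write
\[
z(P_\pm)=c\pm\tfrac12wd
\]
with some $c\in\Q$. In view of \eqref{eq:p1}, the total contributions of $P_+$ and $P_-$ to the sums \eqref{eq:loc} for $z$, $z^2$, $z^3$ and $p_1^{S^1}(M)z$ are respectively
\begin{equation} \label{eq:old}
d,\qquad 2cd,\qquad 3c^2d+\tfrac14w^2d^3,\qquad (2+w^2)d.
\end{equation}
The fixed points in $U'$ are the poles $Q_\pm$ of $\Sigma$. Their weights are $1,p,q$ up to sign, and we label them so that $e(Q_\pm)=\pm N$. Define $c',d'\in\Q$ by $z'(Q_\pm)=c'\pm\frac12Nd'$. The corresponding contributions are
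\begin{equation} \label{eq:new}
d',\qquad 2c'd',\qquad 3c'^2d'+\tfrac14N^2d'^3,\qquad (1+p^2+q^2)d'.
\end{equation}

The first two sums vanish on both $M$ and $M'$. Hence $d'=d$ and $c'd=cd$, and so $c'^2d=c^2d$. Subtracting the last two entries of \eqref{eq:old} from those of \eqref{eq:new}, we obtain \eqref{eq:cubic} and \eqref{eq:pont}.
\end{proof}

\section{Proof of Theorem~\ref{theo:1}} \label{sect:5}

We will start from a $\C P^1$-bundle with the wrong cubic form and correct that form by Proposition~\ref{prop:surgery}. The following lemma supplies the integers $p$ and $q$.

\begin{lemm} \label{lemm:arith}
Let $g$ be a nonconstant polynomial with integer coefficients. Then there is an integer $p>1$ such that, for infinitely many positive integers $k$, we have $|g(k)|=pq$ with $q$ prime to $p$ and $(p^2-1)(q^2-1)$ divisible by $48$.
\end{lemm}

\begin{proof}
Infinitely many primes divide values of $g$. So the Chinese remainder theorem gives $k_0$ such that $g(k_0)$ is nonzero and has two distinct odd prime factors. Let $r$ and $s$ be the exact powers of these primes dividing $g(k_0)$. At least one of $r,s,rs$ is congruent to $\pm1$ modulo $8$, and we call it $p$. Then $16$ divides $p^2-1$.

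If $k\equiv k_0\pmod{p^2}$, then $g(k)/p$ is an integer congruent to $g(k_0)/p$ modulo $p$, so $q=|g(k)|/p$ is prime to $p$. One of $p$ and $q$ is prime to $3$, and hence $3$ also divides $(p^2-1)(q^2-1)$.
\end{proof}

\begin{prop} \label{prop:six}
Let $Y$ be a closed simply connected $4$-manifold with $H^2(Y)\ne0$. Suppose that $S^1$ acts on $Y$ with isolated fixed points and that both weights at some fixed point $O$ are $\pm1$. Let $E$ be any complex vector bundle of rank two over $Y$. Then there are closed simply connected $6$-manifolds $M^1,M^2,\dots$ and graded ring isomorphisms $\psi_i\colon H^*(P(E))\to H^*(M^i)$ such that
\begin{enumerate}
\item $S^1$ acts effectively on each $M^i$ with isolated fixed points, and
\item the classes $\psi_i^{-1}(p_1(M^i))-p_1(P(E))$ are divisible by $48$ and take infinitely many values.
\end{enumerate}
\end{prop}

\begin{proof}
Orient $Y$, let $\omega$ be the positive generator of $H^4(Y)$, and use it to regard elements of $H^4(Y;\Q)$ as numbers. Put $\varepsilon=e(O)=\pm1$, $\alpha=c_1(E)$ and $\Delta=\Delta(E)$. We orient every projective bundle over $Y$ by $\int x\omega=1$, in the notation of Section~\ref{sect:2}. The elements of $H^2(P(E))$ are the classes
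\begin{equation} \label{eq:lattice}
z=\beta+by\qquad\text{with $b\in\Z$ and $\beta\in\tfrac b2\alpha+H^2(Y)$},
\end{equation}
and it follows from \eqref{eq:BH} that
\begin{equation} \label{eq:invariants}
\int_{P(E)}z^3=3b\beta^2+\tfrac14b^3\Delta,\qquad \int_{P(E)}p_1(P(E))z=b\,(p_1(Y)+\Delta).
\end{equation}
Note that the set of pairs $(\beta,b)$ in \eqref{eq:lattice} depends only on $\alpha$ modulo $2$.

Choose $\gamma\in H^2(Y)$ with $\gamma^2\ne0$. For a positive integer $k$, set
\[
\Delta_k=(\alpha+2k\gamma)^2,\qquad
m(k)=\frac{\varepsilon(\Delta-\Delta_k)}4=-\varepsilon\big(k^2\gamma^2+k\alpha\gamma+c_2(E)\big).
\]
Then $m$ is a quadratic polynomial with integer coefficients. The integers $N=|m(k)+1|$ and $w=|m(k)-1|$ have the same parity and satisfy
\begin{equation} \label{eq:balance}
\Delta_k+\varepsilon(N^2-w^2)=\Delta.
\end{equation}

Let $L_\alpha$ and $L_\gamma$ be line bundles over $Y$ with first Chern classes $\alpha$ and $\gamma$. We lift the action to them so that it is trivial on the fibers over $O$, and consider the $S^1$-manifold
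\[
M_k=P\big(\uC\oplus(L_\alpha\otimes L_\gamma^{\otimes2k}\otimes\C_{m(k)-1})\big).
\]
At any fixed point of $Y$, the weight of the second summand differs from $m(k)-1$ by a polynomial in $k$ of degree at most one. So all these weights are nonzero for large $k$, and then the action on $M_k$ has isolated fixed points. The part of $M_k$ lying over a small invariant disk around $O$ is equivariantly diffeomorphic to $D(\C_1\oplus\C_1)\times S(\C_w\oplus\R)$. Thus $M_k$ satisfies the assumptions of Section~\ref{sect:4}, with $C$ the fiber over $O$. Our orientation conventions give $\int_Cx=\varepsilon$.

We apply Lemma~\ref{lemm:arith} to $g=m+1$ and take a large $k$ for which $N=pq$ as in that lemma. Let $M'_k$ be the manifold given by Proposition~\ref{prop:surgery}. Since $\alpha+2k\gamma\equiv\alpha\pmod 2$, the description \eqref{eq:lattice} identifies $H^2(P(E))$ with $H^2(M_k)$, and hence with $H^2(M'_k)$. Let $z'\in H^2(M'_k)$ correspond to $z=\beta+by$. The formulas \eqref{eq:invariants} hold for $M_k$ with $\Delta_k$ in place of $\Delta$, and $d=\varepsilon b$. Therefore \eqref{eq:cubic} and \eqref{eq:balance} give
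\[
\int_{M'_k}z'^3=3b\beta^2+\tfrac14b^3\big(\Delta_k+\varepsilon(N^2-w^2)\big)=\int_{P(E)}z^3.
\]
By Poincar\'e duality, $z\mapsto z'$ extends to a graded ring isomorphism $\psi\colon H^*(P(E))\to H^*(M'_k)$. In the same way, \eqref{eq:pont} and \eqref{eq:balance} give
\[
\begin{split}
\int_{M'_k}p_1(M'_k)z'&=b\big(p_1(Y)+\Delta_k+\varepsilon(p^2+q^2-1-w^2)\big)\\
&=b\big(p_1(Y)+\Delta+\varepsilon(p^2+q^2-1-N^2)\big).
\end{split}
\]
Since $N=pq$ and $\int_{P(E)}\omega z=b$, this means that
\[
\psi^{-1}(p_1(M'_k))-p_1(P(E))=-\varepsilon(p^2-1)(q^2-1)\,\omega.
\]
The right hand side is divisible by $48$. It takes infinitely many values because $p>1$ is fixed while $q$ tends to infinity with $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
The Hirzebruch surface $B_2$ is diffeomorphic either to $\C P^1\times\C P^1$ or to the blow-up of $\C P^2$ at a point. In the former case the diagonal rotation has isolated fixed points, and all its weights are $\pm1$. In the latter case we take the action $[z_0:z_1:z_2]\mapsto[z_0:gz_1:g^2z_2]$ and blow up $[1:0:0]$. The weights at this point are $1$ and $2$, so the fixed points remain isolated, and the weights at $[0:1:0]$ are $-1$ and $1$. Hence Proposition~\ref{prop:six} applies to $Y=B_2$ and $P(E)=B_3$, and the theorem follows from Proposition~\ref{prop:reduction} with $r=1$.
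\end{proof}

\section{Proof of Theorem~\ref{theo:2}} \label{sect:6}

To gain one more circle, we change the weights in dimension four and then form a bundle over $\C P^1$.

Let $p,q$ be coprime positive integers and put $N=pq$. From each of the $4$-spheres
\[
S(\C_p\oplus\C_q\oplus\R)\quad\text{and}\quad S(\C_1\oplus\C_N\oplus\R)
\]
we remove the interior of an invariant tubular neighborhood $S^1\times D^3$ of a free orbit, and call the results $W$ and $W'$. Gluing them equivariantly along $S^1\times S^2$, we obtain a closed $4$-manifold $F$ with an effective circle action. It is simply connected since $W$ and $W'$ are, and we fix an orientation of it. There are four fixed points $P_\pm\in W$ and $Q_\pm\in W'$, labeled so that
\[
e(P_\pm)=e(Q_\pm)=\pm N.
\]
In particular $\chi(F)=4$, so $H^2(F)$ has rank two.

\begin{lemm} \label{lemm:F}
There are $u,v\in H^2_{S^1}(F)$ such that $1,u,v,uv$ restrict to an additive basis of $H^*(F)$ and
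\[
u^2=tu,\qquad v^2=Ntv,\qquad p_1^{S^1}(F)=(1+N^2)t^2-(p^2-1)(q^2-1)tu.
\]
\end{lemm}

\begin{proof}
The class $t$ vanishes in $H^2_{S^1}(S^1\times S^2)$. So the Mayer--Vietoris sequence gives a class $u$ which restricts to $t$ on $W$ and to $0$ on $W'$. We have $u(P_\pm)=1$ and $u(Q_\pm)=0$, and $\int_Fu^2=0$ by \eqref{eq:loc}.

The image of $u$ in $H^2(F)=H^2_{S^1}(F)/\Z t$ is primitive, because if it is divisible by an integer $l$, then all the values of $u$ at the fixed points are congruent modulo $l$. By Poincar\'e duality there is $v\in H^2_{S^1}(F)$ with $\int_Fuv=1$. The intersection matrix of $u$ and $v$ has determinant $-1$, so $1,u,v,uv$ restrict to a basis of $H^*(F)$. Adding integer multiples of $t$ and $u$ to $v$, we may assume that $v(P_-)=v(Q_+)=0$. Then \eqref{eq:loc} applied to $uv$ gives $v(P_+)=N$, and \eqref{eq:loc} applied to $v$ gives $v(Q_-)=N$.

By the Leray--Hirsch theorem, $H^*_{S^1}(F)$ is free over $\Z[t]$, so its elements are determined by their restrictions to the fixed points. The first two identities follow from the values just found. The third follows from \eqref{eq:p1}, as both sides take the value $p^2+q^2$ at $P_\pm$ and the value $1+N^2$ at $Q_\pm$.
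\end{proof}

For integers $a$ and $b$ we consider the ring
\[
R(a,b)=\Z[x,u,v]/(x^2,\ u^2-axu,\ v^2-bxv)
\]
with generators of degree two. Adding multiples of $x$ to $u$ and $v$, we see that its isomorphism type depends only on the parities of $a$ and $b$. Clearly $R(a,b)\cong R(b,a)$.

\begin{lemm} \label{lemm:ring}
If $\alpha_3^2=0$, then $p_1(B_3)=0$ and $H^*(B_3)$ is isomorphic to $R(0,0)$, $R(1,0)$ or $R(1,1)$.
\end{lemm}

\begin{proof}
The first assertion holds because $\alpha_1=0$ and $\alpha_2^2\in H^4(B_1)=0$. For the second, write $\alpha_3=bx$ with $x\in H^2(B_2)$ primitive and $x^2=0$, taking $x=x_1$ if $\alpha_3=0$. By Poincar\'e duality there is $u\in H^2(B_2)$ such that $xu$ generates $H^4(B_2)$. Then $x,u$ form a basis of $H^2(B_2)$ and $u^2=axu$ for some integer $a$. Setting $v=x_3$, we obtain $H^*(B_3)\cong R(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
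Let $x$ be a generator of $H^2(\C P^1)$, and let $E_k\to\C P^1$ be the principal circle bundle whose classifying map pulls $t$ back to $kx$. We put
\[
M^k=E_k\times_{S^1}F.
\]
This is a closed simply connected $6$-manifold. The standard rotation of $\C P^1$ lifts to $E_k$ and hence to $M^k$, and it commutes with the circle action on the fibers $F$. The resulting action of $T^2$ is effective. Its fixed points are the eight points lying over the two poles of $\C P^1$ and fixed by the second circle.

The bundle $M^k\to\C P^1$ is a pullback of the Borel fibration of $F$, and $T\C P^1$ is stably trivial. So Lemma~\ref{lemm:F} and the Leray--Hirsch theorem give
\begin{equation} \label{eq:Mk}
H^*(M^k)=R(k,Nk),\qquad p_1(M^k)=-k(p^2-1)(q^2-1)\,xu.
\end{equation}
We take $q=7$, so that $p_1(M^k)$ is divisible by $48$. According as $H^*(B_3)$ is isomorphic to $R(0,0)$, $R(1,0)$ or $R(1,1)$ in Lemma~\ref{lemm:ring}, we take
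\[
\text{$p=2$ and $k$ even},\qquad \text{$p=2$ and $k$ odd},\qquad\text{or}\qquad \text{$p=3$ and $k$ odd}.
\]
Then $H^*(M^k)\cong H^*(B_3)$ for infinitely many positive $k$. Since $xu$ is primitive, the divisibility of $p_1(M^k)$ tends to infinity with $k$, whereas $p_1(B_3)=0$. Thus Proposition~\ref{prop:reduction} applies with $r=2$, and the theorem follows.
\end{proof}

\section{Concluding remarks} \label{sect:7}

Proposition~\ref{prop:six} is not restricted to Bott manifolds. It applies to $Y=\C P^2$ with the action used in Section~\ref{sect:5}, and hence to $\C P^2\times\C P^1$ and to the flag manifold $U(3)/T^3=P(T\C P^2)$. Their cohomology rings have finite automorphism groups. So the proof of Proposition~\ref{prop:reduction} shows that each of these two homotopy types contains infinitely many pairwise non-homeomorphic manifolds admitting a circle action with six fixed points. In this sense the theorem of Dejter \cite{dejt76} for $\C P^3$ already fails to extend to second Betti number two.

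The manifolds of Section~\ref{sect:6} also show that equivariant cohomology does not detect the Pontrjagin classes in this setting. By Lemma~\ref{lemm:F} and the Leray--Hirsch theorem, the algebra $H^*_{T^2}(M^k)$ depends only on $k$ and $N$. By \eqref{eq:Mk}, however, the divisibility of $p_1(M^k)$ for $k>0$ equals
\[
k\big((N+1)^2-(p+q)^2\big),
\]
which determines the factorization $N=pq$ up to order. Taking $N$ with many prime factors, we obtain arbitrarily many pairwise non-homeomorphic $T^2$-manifolds with the cohomology ring of $(\C P^1)^3$ and with isomorphic integral equivariant cohomology algebras. This should be compared with the case of toric manifolds treated in \cite{masu08}.

Two questions remain. We do not know whether the rank $n-2$ in Theorem~\ref{theo:1} can be raised to $n-1$ for every Bott manifold, the first case being $n=3$ with $\alpha_3^2\ne0$. Nor do our constructions say anything about Petrie's conjecture for $\C P^n$ itself. In Section~\ref{sect:5} the change of the cubic form caused by the surgery is cancelled by a change of the $\C P^1$-bundle, and $\C P^n$ has no such fibration when $n\ge2$ over a toric base.

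\begin{thebibliography}{99}

\bibitem{at-bo84}
M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem{bo-hi58}
A. Borel and F. Hirzebruch, \emph{Characteristic classes and homogeneous spaces, I}, Amer. J. Math. 80 (1958), 458--538.

\bibitem{ch-hw-ja25}
S. Choi, T. Hwang and H. Jang, \emph{Strong cohomological rigidity of Bott manifolds}, Adv. Math. (2025); arXiv:2202.10920.

\bibitem{ch-ma12}
S. Choi and M. Masuda, \emph{Classification of $\Q$-trivial Bott manifolds}, J. Symplectic Geom. 10 (2012), 447--461.

\bibitem{ch-ma-mu15}
S. Choi, M. Masuda and S. Murai, \emph{Invariance of Pontrjagin classes for Bott manifolds}, Algebr. Geom. Topol. 15 (2015), 965--986; arXiv:1401.0893.

\bibitem{dejt76}
I. J. Dejter, \emph{Smooth $S^1$-manifolds in the homotopy type of $\C P^3$}, Michigan Math. J. 23 (1976), 83--95.

\bibitem{de-wi04}
A. Dessai and B. Wilking, \emph{Torus actions on homotopy complex projective spaces}, Math. Z. 247 (2004), 505--511.

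\bibitem{fint77}
R. Fintushel, \emph{Circle actions on simply connected $4$-manifolds}, Trans. Amer. Math. Soc. 230 (1977), 147--171.

\bibitem{fu26}
X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{ha-yo76}
A. Hattori and T. Yoshida, \emph{Lifting compact group actions in fiber bundles}, Japan. J. Math. (N.S.) 2 (1976), 13--25.

\bibitem{jame85}
D. M. James, \emph{Smooth $S^1$ actions on homotopy $\C P^4$'s}, Michigan Math. J. 32 (1985), 259--266.

\bibitem{masu08}
M. Masuda, \emph{Equivariant cohomology distinguishes toric manifolds}, Adv. Math. 218 (2008), 2005--2012.

\bibitem{ma-pa08}
M. Masuda and T. E. Panov, \emph{Semifree circle actions, Bott towers and quasitoric manifolds}, Sb. Math. 199 (2008), 1201--1223.

\bibitem{ma-su08}
M. Masuda and D. Y. Suh, \emph{Classification problems of toric manifolds via topology}, Toric Topology, Contemp. Math. 460, Amer. Math. Soc., 2008, 273--286.

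\bibitem{novi65}
S. P. Novikov, \emph{Topological invariance of rational classes of Pontrjagin}, Dokl. Akad. Nauk SSSR 163 (1965), 298--300.

\bibitem{ok-va95}
Ch. Okonek and A. Van de Ven, \emph{Cubic forms and complex $3$-folds}, Enseign. Math. (2) 41 (1995), 297--333.

\bibitem{petr72}
T. Petrie, \emph{Smooth $S^1$ actions on homotopy complex projective spaces and related topics}, Bull. Amer. Math. Soc. 78 (1972), 105--153.

\bibitem{petr72b}
T. Petrie, \emph{Exotic $S^1$ actions on $\C P^3$ and related topics}, Invent. Math. 17 (1972), 317--327.

\bibitem{petr73}
T. Petrie, \emph{Torus actions on homotopy complex projective spaces}, Invent. Math. 20 (1973), 139--146.

\end{thebibliography}

\end{document}
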